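# A Short Proof of the Inner Bound for Three-Terminal Interactive Lossy Source Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inner bound of Rey Vega, Piantanida and Hero for interactive lossy source coding among three nodes is revisited. We give a short, self-contained proof of the whole bound, for any number of rounds. Each description is sampled exactly from a table of exponential random variables. Each decoder outputs the most likely candidate whose table entries lie below fixed thresholds. The analysis consists of one elementary lemma, the weak law of large numbers and a union bound. It needs no Markov lemma, covering lemma, total variation approximation or Fourier–Motzkin elimination. The same argument covers joint decoding of common and private descriptions.

## I. Introduction

### A. Motivation and related works

Distributed compression saves rate by exploiting what a decoder already knows. Slepian and Wolf [2] quantified the saving for lossless coding, and Wyner and Ziv [3] did so for lossy coding. Berger and Tung [4] treated separate encoders, and Heegard and Berger [5] treated decoders with different side information. Kaspi [6] solved the problem in which two terminals speak in turn.

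Rey Vega, Piantanida and Hero [1] combined these features in a network of three interacting nodes. Their main result is an inner bound in which every node sends one common and two private descriptions per round. Its proof takes three appendices. Much of the effort goes into keeping descriptions from different nodes jointly typical, round after round, and into a cooperative binning theorem.

To our knowledge no other proof of this bound has been written, although general methods have simplified many related results. Yassaee, Aref and Gohari [8], [9] and Muramatsu [10] reduce lossy coding to Slepian–Wolf decoding by means of an extra bin index. Lee and Chung [11] prove a unified theorem for acyclic networks. Li and El Gamal [12] and Li and Anantharam [13] replace covering by exact sampling, and Liu and Li [14] extend that method to networks.

### B. Main contributions

We prove [1, Theorem 1] without invoking any coding theorem. The encoder is the Wyner–Ziv encoder of [13]. The entropy form of the rate conditions, and the indexing of a description together with its predecessors, follow [8], [9].

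Our contribution is to join these ideas through a threshold test. Given the entire transcript, the sampling tables remain independent, and each one rejects a wrong candidate as a random hash would. All rounds and both kinds of description can therefore be analyzed by a single count.

Section II formulates the problem and Section III states the bound. Section IV compares the proof with earlier ones, Section V treats joint decoding, and Section VI concludes. The complete proof is in Appendices A and B.

*Notation.* Alphabets are finite and logarithms are in base 2. Bold symbols such as $\mathbf x,\mathbf u$ denote sequences of length $n$, and $p(\mathbf u|\mathbf s)=\prod_k p(u_k|s_k)$. A conditional pmf is chosen arbitrarily when its condition has probability zero. For a set $B$ of labels, $U_B=(U_c)_{c\in B}$.

## II. Problem Formulation

Node $i\in\{1,2,3\}$ observes $\mathbf X_i$, and the triples of source letters are i.i.d. with pmf $p_{X_1X_2X_3}$. The distortion measures $d_j:\mathcal X_j\times\hat{\mathcal X}_j\to[0,d_{\max}]$ are extended to sequences by averaging.

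**Definition 1 ($K$-step interactive source code).** In each round $l\in[1:K]$, nodes 1, 2 and 3 take a turn in that order. On its turn, node $i$ broadcasts an element of a finite set $\mathcal J_i^l$, computed from $\mathbf X_i$ and the messages received so far. At the end, node $i$ computes an estimate $\hat{\mathbf X}_{ij}$ of $\mathbf X_j$, for each $j\ne i$, from $\mathbf X_i$ and all received messages.

**Definition 2 (Achievability and rate-distortion region).** Let $\mathbf D=(D_{ij})_{i\neq j}$. The region $\mathcal R_3(\mathbf D,K)$ consists of the triples $(R_1,R_2,R_3)$ such that, for every $\varepsilon>0$ and all large $n$, some code satisfies

$$
\frac1n\sum_{l=1}^K\log|\mathcal J_i^l|\le R_i+\varepsilon,\qquad \mathbb E\,d_j(\mathbf X_j,\hat{\mathbf X}_{ij})\le D_{ij}+\varepsilon\qquad\text{for all } i\ne j .
$$

## III. Inner Bound on the Rate-Distortion Region

There are $9K$ auxiliary random variables $U_c$, called descriptions. A label $c=(i\to N,l)$ records the sender $i$, the recipients $N$ and the round $l$. Within a round the order is

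$$
1\to23,\quad 1\to2,\quad 1\to3,\quad 2\to13,\quad 2\to1,\quad 2\to3,\quad 3\to12,\quad 3\to1,\quad 3\to2 .
$$

A description is *common* if it has two recipients, and *private* otherwise. Its tuple of *predecessors* $T_c$ is defined as follows.

- If $c$ is common, $T_c$ consists of all earlier common descriptions.
- If $c$ is private, $T_c$ consists of all earlier common descriptions and all earlier private descriptions between the same two nodes.

Write $X_{(c)}$ for the source of the sender, and put $S_c=(X_{(c)},T_c)$. As in [1], $\mathcal W_{[i,l]}$ denotes the common descriptions generated before the turn of node $i$ in round $l$. Likewise, $\mathcal V_{[jk,l,i]}$ denotes the private descriptions between nodes $j$ and $k$ generated before that turn.

Let $\mathcal P(\mathbf D,K)$ be the set of pmfs

$$
p=p_{X_1X_2X_3}\prod_c p_{U_c|S_c}\tag{1}
$$

for which there are functions $g_{ij}$ with

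$$
\mathbb E\,d_j\big(X_j,\,g_{ij}(X_i,\mathcal V_{[ij,K+1,1]},\mathcal W_{[1,K+1]})\big)\le D_{ij}\qquad\text{for all } i\neq j .
$$

Equation (1) says that, given $S_c$, each $U_c$ is independent of the sources and of the earlier descriptions. These are the nine Markov chains of [1, Theorem 1].

After each turn, the next node recovers the descriptions addressed to it in the last two turns. It first decodes the two common ones and then the two private ones. The table lists these *decoding steps*. In each row, $a$ and $b$ are the labels to be decoded, and $Y$ is everything the node already holds.

| Node | Type | $a$ | $b$ | $Y$ |
|---|---|---|---|---|
| 2 | common | $3\to12,\ l-1$ | $1\to23,\ l$ | $X_2,\ \mathcal W_{[3,l-1]},\ \mathcal V_{[12,l,1]},\ \mathcal V_{[23,l-1,3]}$ |
| 2 | private | $3\to2,\ l-1$ | $1\to2,\ l$ | $X_2,\ \mathcal W_{[2,l]},\ \mathcal V_{[12,l,1]},\ \mathcal V_{[23,l-1,3]}$ |
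| 3 | common | $1\to23,\ l$ | $2\to13,\ l$ | $X_3,\ \mathcal W_{[1,l]},\ \mathcal V_{[13,l,1]},\ \mathcal V_{[23,l,2]}$ |
| 3 | private | $1\to3,\ l$ | $2\to3,\ l$ | $X_3,\ \mathcal W_{[3,l]},\ \mathcal V_{[13,l,1]},\ \mathcal V_{[23,l,2]}$ |
| 1 | common | $2\to13,\ l$ | $3\to12,\ l$ | $X_1,\ \mathcal W_{[2,l]},\ \mathcal V_{[12,l,2]},\ \mathcal V_{[13,l,3]}$ |
| 1 | private | $2\to1,\ l$ | $3\to1,\ l$ | $X_1,\ \mathcal W_{[1,l+1]},\ \mathcal V_{[12,l,2]},\ \mathcal V_{[13,l,3]}$ |

Here $l\in[1:K]$, and node 2 also performs its two steps for $l=K+1$. Labels of rounds $0$ and $K+1$ stand for constants of rate zero. In every row,

$$
T_a\text{ is part of }Y,\qquad T_b\text{ is part of }(Y,U_a).\tag{2}
$$

The idea of the scheme is as follows. A sender draws its description and its message together, by choosing a small entry in a shared random table. That entry is about $2^{-n(r_c+H(U_c|S_c))}$, where $r_c$ is the message rate. A wrong candidate has so small an entry with at most about that probability. The decoder thus faces a lossless problem in which each rate $r_c$ has been raised by $H(U_c|S_c)$.

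**Theorem 1 (Inner bound [1]).** *Let $p\in\mathcal P(\mathbf D,K)$. Suppose that the rates $r_c\ge0$ satisfy, in every decoding step,*

$$
r_b\ge I(X_{(b)};U_b\mid Y U_a),\tag{3}
$$

$$
r_a+r_b\ge I(X_{(a)}X_{(b)};U_aU_b\mid Y),\tag{4}
$$

*and, in every private step,*

$$
r_a\ge I(X_{(a)};U_a\mid Y U_b).\tag{5}
$$

*Let $R_i$ be the sum of $r_c$ over the descriptions sent by node $i$. Then $(R_1,R_2,R_3)\in\mathcal R_3(\mathbf D,K)$.*

Appendix B proves the theorem from the single lemma in Appendix A.

**Remark 1.** The six rows give the fifteen inequalities of [1, Theorem 1]. We use weak inequalities, so the closure taken there is included. The three pairwise sum-rate equations listed there follow by adding the equations for $R_1,R_2,R_3$.

**Remark 2.** We have corrected two slips in the arXiv statement, in agreement with the proof in [1, Appendix C]. First, the constraints of node 2 must include $l=K+1$. Second, its private sum-rate constraint has $U_{3\to12,l-1}$ printed in place of $U_{3\to2,l-1}$.

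Both corrections are necessary. Let $X_3$ be two independent fair bits, let $X_1$ be the first of them, and let $X_2$ be constant. Reproducing $X_3$ at node 2 with zero Hamming distortion requires $R_1+R_3\ge2$. Take $U_{3\to2,1}=X_3$ and all other descriptions constant. For $K=1$, omitting $l=K+1$ would allow zero rates. For $K=2$, setting also $U_{1\to2,2}=X_1$, the misprinted constraint would allow the rates $(0,0,1)$.

## IV. Known Cases and Related Work

*1) Classical decoding problems [3], [4], [7].* A step with one description is Wyner–Ziv decoding. A private step is Berger–Tung decoding with side information. A common step is the cooperative problem of [1, Appendix B], which is related to that of Kaspi and Berger [7]. Estimate (13) below handles all three.

*2) The original proof [1].* Identity (8) below replaces the covering lemma, the generalized Markov lemma, the lemma on the law of the selected codeword, and the propagation of typicality through the rounds. Estimate (13) replaces the packing lemma and the cooperative Berger–Tung theorem. Using one message set for all values of the predecessors plays the role of the super-binning of [1]. There are no codebook rates to eliminate.

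*3) Random binning [8]–[10].* These methods obtain the gain $H(U_c|S_c)$ from an extra bin index that is fixed in advance. In [8], [9] one must show that this index is nearly uniform and nearly independent of the encoder's input. One then compares two protocols in total variation, round by round in the interactive case. Exact sampling removes both tasks.

*4) Poisson matching [13], [14].* The decoder of [13] runs a second race on the encoder's table, which gives a very short proof for one description. To decode several descriptions together, [13] uses a generalized lemma on ranks, and [14] builds a refinement lemma on top of it. With fixed thresholds, the probabilities of passing different tests simply multiply, and neither lemma is needed.

*5) General network theorems [11], [14].* We expect that Theorem 1 can also be deduced from these, after unfolding the rounds and choosing suitable auxiliary variables. Such a deduction would rest on the proof of the general theorem.

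## V. Discussion

The authors of [1, Remark 4] observe that a node could decode its common and private descriptions together, but they set this aside because of the complexity of the analysis. The present proof covers it without change.

For a given node and round, let $a,b,Y$ be taken from the common row, let $a',b'$ be the labels in the private row, and put $A=\{a,b,a',b'\}$.

**Theorem 2 (Joint decoding).** *Theorem 1 remains true if (3)–(5) are replaced, for every node and round in the table, by*

$$
\sum_{c\in B}\big(r_c+H(U_c|S_c)\big)\ge H(U_B\mid Y U_{A\setminus B})\tag{6}
$$

*for the six sets $B=\{a'\},\ \{b'\},\ \{a',b'\},\ \{b,b'\},\ \{b,a',b'\},\ A$.*

*Proof.* Merge the node's two steps into one. In the notation of Appendix B, the relations within $A$ are $a\prec b$, $a\prec a'$, $a\prec b'$ and $b\prec b'$. The admissible sets are therefore the six listed, with labels of rounds $0$ and $K+1$ deleted. Parts A–E of Appendix B use only inequality (7) for admissible sets and the fact that $T_c$ is part of $(Y,U_A)$ for $c\in A$. Both hold for the merged step. ∎

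By the chain rule, (6) follows by adding the inequalities (7) of the two separate steps. This region thus contains that of Theorem 1. We do not claim that the inclusion is strict after taking the union over $p$.

## VI. Summary

The three-terminal interactive inner bound was derived from an elementary property of exponential random variables. Exact sampling gives the descriptions their intended joint law, and thresholding the same tables reduces decoding to a count of likely sequences. The argument also yields a joint-decoding region with six inequalities per node and round.

## Appendix A. Exponential Races

Part (i) of the following lemma is the classical sampling rule also known as the Gumbel-max trick. It underlies [12]–[14].

**Lemma 1.** *Let $P$ be a pmf on a finite set, and attach to its elements independent exponential variables $\xi(w)$ of mean one. Say that $w$ wins if it minimizes $\xi(w)/P(w)$, where division by zero gives $\infty$. If $P(w)>0$, $w'\neq w$ and $\tau\ge0$, then*

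- *(i)* $\Pr\{w\text{ wins}\}=P(w)$;
- *(ii)* $\Pr\{\xi(w)>\tau\mid w\text{ wins}\}=e^{-\tau/P(w)}$;
- *(iii)* $\Pr\{\xi(w')\le\tau\mid w\text{ wins}\}\le\tau$.

*Proof.* Ties for the minimum have probability zero. Integrating over the value of $\xi(w)$ gives

$$
\Pr\{w\text{ wins},\ \xi(w)>\tau\}=\int_\tau^\infty e^{-x}\prod_{v\ne w}e^{-xP(v)/P(w)}\,dx=P(w)\,e^{-\tau/P(w)},
$$

which proves (i) and (ii). For (iii), fix all variables except $\xi(w')$. The event that $w$ wins is then either empty or of the form $\{\xi(w')>\theta\}$ with $\theta\ge0$. By memorylessness, $\Pr\{\xi(w')\le\tau\mid\xi(w')>\theta\}\le1-e^{-\tau}\le\tau$. Now average over the fixed variables. ∎

## Appendix B. Proof of Theorem 1

Put $h_c=H(U_c|S_c)$ and $Z_c=(T_c,U_c)$. Write $c\prec c'$ if $U_c$ is one of the predecessors in $T_{c'}$. In that case all of $Z_c$ is part of $Z_{c'}$, by the definition of predecessors.

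For a decoding step, let $A$ consist of those of $a,b$ that belong to rounds $1,\dots,K$. Call a nonempty set $B\subseteq A$ *admissible* if $c\in B$ and $c\prec c'\in A$ imply $c'\in B$. We first show that every admissible $B$ satisfies

$$
\sum_{c\in B}(r_c+h_c)\ge H(U_B\mid YU_{A\setminus B}).\tag{7}
$$

In a common step with two labels we have $a\prec b$, so $\{a\}$ is not admissible. Hence one of (3)–(5) applies to each admissible $B$, namely (4) when $B=A$. It reads

$$
\sum_{c\in B}r_c\ge H(U_B\mid YU_{A\setminus B})-H(U_B\mid X'YU_{A\setminus B}),
$$

where $X'$ includes $X_{(c)}$ for every $c\in B$. Expand the last entropy by the chain rule, with $a$ before $b$. By (2), the term for $U_c$ is conditioned on at least $S_c$, so it is at most $h_c$. This proves (7).

### A. Codebook generation

Fix $\delta>0$ and set

$$
L_c=\big\lceil2^{n(r_c+4\delta)}\big\rceil,\qquad \tau_c=2^{-n(h_c-2\delta)}/L_c .
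$$

For each label $c$, draw a table of mean-one exponential variables $\xi_c(\mathbf z,m)$. It has one entry for every sequence $\mathbf z=(\mathbf t,\mathbf u)$ over the alphabet of $Z_c$ and every $m\in[1:L_c]$. All entries of all tables are independent of one another and of the sources. Every node knows the tables.

### B. Encoding technique

The sender of $c$ holds its version $\mathbf s=(\mathbf x_{(c)},\mathbf t)$ of $\mathbf S_c$. It chooses

$$
(\mathbf u_c,m_c)=\arg\min_{(\mathbf u,m)}\frac{\xi_c((\mathbf t,\mathbf u),m)}{p(\mathbf u|\mathbf s)},
$$

keeps $\mathbf u_c$, and broadcasts $m_c$. This is the race of Lemma 1 on table $c$, with weight $p(\mathbf u|\mathbf s)/L_c$ on the entries that begin with $\mathbf t$ and weight zero on the others. Here and below, ties are broken in a fixed order.

### C. Decoding technique

Consider a step in which the node holds $\mathbf y$. Together with $\mathbf y$, a candidate $\mathbf u'_A$ determines a sequence $\mathbf z'_c$ for every $c\in A$, by (2). The candidate *passes* if

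$$
\xi_c(\mathbf z'_c,m_c)\le\tau_c\qquad\text{for all }c\in A .
$$

The node outputs the passing candidate with the largest $p(\mathbf u'_A|\mathbf y)$, or a default value if none passes.

### D. Lossy reconstructions

Node $i$ applies $g_{ij}$ letter by letter to its source and its versions of the descriptions.

### E. Error and distortion analysis

We use the standard genie-aided run, in which each decoder's output is replaced by the true sequences before it is used. If no decoder errs in this run, the actual run coincides with it, by induction on the operations performed.

*1) The law of the transcript.* Let $\Omega$ consist of the sources, descriptions and messages of the genie-aided run. A value $\omega$ of $\Omega$ determines every $\mathbf s_c$ and $\mathbf z_c$. Following the labels in order, we have

$$
\{\Omega=\omega\}=\{\text{the sources equal }\mathbf x_1,\mathbf x_2,\mathbf x_3\}\cap\bigcap_c\{(\mathbf z_c,m_c)\text{ wins in table }c\text{ on input }\mathbf s_c\}.\tag{8}
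$$

For fixed $\omega$, the first event depends only on the sources, and the event indexed by $c$ depends only on table $c$. This has two consequences.

- By Lemma 1(i), $\Pr\{\Omega=\omega\}=p(\mathbf x_1,\mathbf x_2,\mathbf x_3)\prod_c\big(p(\mathbf u_c|\mathbf s_c)/L_c\big)$. So the sources and descriptions are exactly i.i.d. with law (1).
- Given $\Omega=\omega$, the tables are still independent, and each is conditioned only on the winner of its own race.

Let $\mathcal G$ be the set of transcripts of positive probability such that, for all labels $c$, all steps and all admissible $B$,

$$
p(\mathbf u_c|\mathbf s_c)\le2^{-n(h_c-\delta)},\tag{9}
$$

$$
p(\mathbf u_B|\mathbf y,\mathbf u_{A\setminus B})\ge2^{-n(H(U_B|YU_{A\setminus B})+\delta)},\tag{10}
$$

and such that the six reconstructions from the true descriptions have distortions at most $D_{ij}+\delta$. These are finitely many conditions on i.i.d. averages. The weak law of large numbers gives $\Pr\{\Omega\in\mathcal G\}\to1$.

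In the next two parts we condition on $\Omega=\omega$, for a fixed $\omega\in\mathcal G$.

*2) The true candidate passes.* By Lemma 1(ii) and (9), for every $c$,

$$
\Pr\{\xi_c(\mathbf z_c,m_c)>\tau_c\mid\omega\}=\exp\Big(-\frac{\tau_cL_c}{p(\mathbf u_c|\mathbf s_c)}\Big)\le\exp(-2^{n\delta}).\tag{11}
$$

*3) No rival passes.* Fix a step. Call $\mathbf u'_A\ne\mathbf u_A$ a *rival* if $p(\mathbf u'_A|\mathbf y)\ge p(\mathbf u_A|\mathbf y)$. The step is correct if the true candidate passes and no rival does.

Classify the rivals by the set $B=\{c\in A:\mathbf z'_c\ne\mathbf z_c\}$. This set is nonempty. It is admissible because $Z_c$ is part of $Z_{c'}$ whenever $c\prec c'$.

A rival of class $B$ agrees with $\mathbf u_A$ outside $B$, so

$$
p(\mathbf u'_B|\mathbf y,\mathbf u_{A\setminus B})\ge p(\mathbf u_B|\mathbf y,\mathbf u_{A\setminus B}).
$$

Probabilities sum to one, so by (10) the number of such rivals is at most

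$$
2^{n(H(U_B|YU_{A\setminus B})+\delta)}.\tag{12}
$$

For such a rival, the entries $(\mathbf z'_c,m_c)$ with $c\in B$ are losing entries of distinct tables. By conditional independence and Lemma 1(iii), the rival passes with probability at most $\prod_{c\in B}\tau_c$. Since $\tau_c\le2^{-n(r_c+h_c+2\delta)}$, the union bound with (12) and (7) gives

$$
\Pr\{\text{some rival of class }B\text{ passes}\mid\omega\}\le2^{n(H(U_B|YU_{A\setminus B})+\delta)}\prod_{c\in B}2^{-n(r_c+h_c+2\delta)}\le2^{-n\delta}.\tag{13}
$$

*4) A deterministic code.* Say that the genie-aided run *fails* if $\Omega\notin\mathcal G$ or some decoder errs. Let $C$ be the number of pairs consisting of a step and an admissible set. It does not depend on $n$. By (11) and (13), the probability of failure is at most

$$
\eta_n=\Pr\{\Omega\notin\mathcal G\}+9K\exp(-2^{n\delta})+C\,2^{-n\delta}\longrightarrow0 .
$$

The tables are independent of the sources, so for each $n$ some fixed value of the tables has failure probability at most $\eta_n$. With these tables, everything a node computes is a function of its source and the messages it has received. We thus have a code in the sense of Definition 1.

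Unless failure occurs, the actual run equals the genie-aided run and all six distortions are at most $D_{ij}+\delta$. Each node sends $3K$ indices. Therefore

$$
\mathbb E\,d_j(\mathbf X_j,\hat{\mathbf X}_{ij})\le D_{ij}+\delta+d_{\max}\eta_n,\qquad
\frac1n\sum_{l=1}^K\log|\mathcal J_i^l|\le R_i+3K\Big(4\delta+\frac1n\Big).
$$

Given $\varepsilon>0$, take $\delta=\varepsilon/(13K)$. Both requirements of Definition 2 then hold for all large $n$. ∎
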